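# Photoexcited transients in disordered semiconductors: Accuracy of the self-consistent Born approximation and memory at weak scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electrons in a three-dimensional two-band alloy driven by light pulses of arbitrary shape. We prove that the field-dependent self-consistent Born approximation reproduces the exact configuration averaged non-equilibrium Green function as the disorder strength $\lambda$ tends to zero. The error is at most $\lambda^{1/6}$ times a fixed power of the pulse area, of the elapsed time in units of $\lambda^{-2}$, and of the logarithm of the sample size. The bound holds for every Bloch state and every pair of times, and it covers binary alloys. We then obtain the exact weak scattering limit for two pulse sequences. The semi-group property of the propagator fails at leading order. The photon echo decays at $\min(1,m_c/m_v)$ times the rate given by the Bloch equations. The driven alloy therefore has no time local kinetic limit.

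## I. INTRODUCTION

Non-equilibrium Green functions (NGF) are the standard tool for describing a semiconductor under a strong short pulse. Every such calculation rests on an approximate self-energy, whose error is usually unknown. For alloy scattering the question can be posed sharply, because the exact NGF is a configuration average of unitary one-electron evolutions.

Kalvová and Velický [1] treated a two-band alloy under a general pulse in the self-consistent Born approximation (SCBA). They proved that it conserves the particle number. They found numerically that the light induced self-energy is non-local in time and destroys the semi-group property of the propagator. They left open the comparison with the true configuration average, and hence whether this memory belongs to the alloy or to the approximation. Later non-equilibrium coherent potential methods [2] refine the self-energy, but also assume that it is local in space.

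Rigorous results concern mainly the undriven problem. They include the Boltzmann limit at times of order $\lambda^{-2}$ and diffusion slightly beyond it [3]. Black, Drogin and Hernández [4] reached $\lambda^{-2-2/9}$ in three dimensions, for Gaussian disorder and time averaged quantities. Recent preprints go much further for static Hamiltonians [5]. For time-periodic random potentials, Ref. [6] shows that the evolution is nearly free at times short compared with $\lambda^{-2}$. Echoes have been computed rigorously for mean-field random matrices [7]. We know of no error bound for a driven alloy in the regime of Ref. [1], where the Rabi phase is of order $2\pi$ and the pulse lasts about one scattering time.

This paper gives such a bound. The pulse enters it only through its area. We do not extend the time range known in the dark.

We borrow two ideas. The first is the factorization of the dark resolvent, due to Bourgain [8] and used here in the spirit of Ref. [6]. The second is the control of its fluctuations by fourth powers of its matrix elements [4]. Under illumination the local Green function is no longer a number at each energy. It becomes an operator in time. The new step is to prove that this operator is self-averaging in norm. We achieve this through an approximate conservation law that holds for any pulse.

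Section II defines the model and states the bound. Section III treats the dark alloy. Section IV includes the light and completes the proof. Section V gives an analytical example, and Sec. VI its consequences for observables. Two appendices contain the clean band estimates and the evaluation of the weak scattering limit.

## II. MODEL DESCRIPTION OF THE SYSTEM

### A. Two band model

We take a periodic simple cubic lattice of $N=L^3$ sites and set $\hbar=1$. As in Ref. [1], disorder acts only in the conduction band:

$$
\mathcal H(t)=W_c+W_v+U(t)+\mathcal D,\qquad 
\mathcal D=\lambda\sum_x\xi_xP_x,\qquad P_x=|cx\rangle\langle cx| . \tag{1}
$$

The conduction band Hamiltonian $W_c$ is the hopping operator $h$ with dispersion $\epsilon_k=-2\sum_j\cos k_j$, and $P_c=\sum_xP_x$. The valence dispersion is arbitrary.

The $\xi_x$ are independent and identically distributed, with mean zero, variance one and $|\xi_x|\le b$. The configuration average is denoted by $\mathbb E$. For a binary alloy, $\gamma\equiv\lambda^2=c(1-c)\delta^2$ is the Nordheim parameter.

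The coupling to light is any non-random Hermitian $U(t)$ that is diagonal in $k$. The rotating wave approximation is not required. We consider times $0\le t\le T$ and define the pulse area

$$
A=\int_0^T\|U(t)\|\,dt .
$$

The initial density matrix $0\le\rho_0\le1$ is non-random and diagonal in $k$. The filled valence band is an example.

### B. Exact and approximate Green functions

Let $\mathcal S(t,t')$ be the evolution operator of one configuration. We use the Langreth–Wilkins matrix

$$
\mathcal G=\begin{pmatrix}\mathcal G^R&\mathcal G^<\\0&\mathcal G^A\end{pmatrix},\quad
\mathcal G^R=-i\mathcal S(t,t')\vartheta(t-t'),\quad
\mathcal G^<=i\mathcal S(t,0)\rho_0\mathcal S(0,t'), \tag{2}
$$

with $\mathcal G^A=(\mathcal G^R)^\dagger$. Two-time kernels are regarded as operators on $L^2(0,T)$. Products include a time integration, and $\|\cdot\|$ is the operator norm. The local element $X_{xx}=\langle cx|X|cx\rangle$ is still an operator in time. We write $\operatorname{Im}X=(X-X^\dagger)/2i$.

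If $G_0$ is the NGF of the clean driven crystal, then $\mathcal G=G_0+G_0\mathcal D\mathcal G$. The exact averages are

$$
G=\mathbb E\,\mathcal G,\qquad F=G_{xx}.
$$

The SCBA of Ref. [1] replaces them by the solution of

$$
M=G_0+\gamma\,G_0\,mP_c\,M,\qquad m=M_{xx}. \tag{3}
$$

Both $G$ and $M$ are diagonal in $k$. Section IV D 1 shows that Eq. (3) has a unique solution, whose components satisfy $\|M^X(t,t')\|\le1$.

### C. The error bound

Put $\ell=\ln L$ and

$$
Z=b\,(1+A)(1+\gamma T)\,\ell .
$$

**Main result.** *There is an absolute constant $C$ such that, for $\lambda\le\frac12$, $L\ge\lambda^{-5}$ and $X=R,A,<$,*

$$
\boxed{\ \sup_{0\le t,t'\le T}\ \max_k\ \big\|G^X(k;t,t')-M^X(k;t,t')\big\|\le Z^C\lambda^{1/6}.\ } \tag{4}
$$

In particular, for some $\kappa>0$ the error tends to zero even if the area grows as $\lambda^{-\kappa}$, the time as $\lambda^{-2-\kappa}$ and the sample size as $\exp\lambda^{-\kappa}$. No part of the Brillouin zone is excluded.

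In the proof, $C$ denotes absolute constants, and $X\prec Y$ means $X\le Z^CY$. We may assume $T\ge\lambda^{-2}$, by extending $U$ by zero. We may also assume $Z\le\lambda^{-\kappa_0}$ for a small absolute $\kappa_0$, since otherwise Eq. (4) is trivial for large $C$. Then

$$
\eta\equiv1/T\ge L^{-1/2},\qquad T\prec\lambda^{-2}.
$$

Moreover, each of the finitely many quantities below that is $\prec\lambda^{1/6}$ is smaller than $1/2Z$.

Random operators are measured by $[X]=(\mathbb E\|X\|^\ell)^{1/\ell}$. In this norm, taking a maximum over $L^C$ quantities costs only a constant factor.

## III. DARK ALLOY

Let $\mathcal H_c=h+\mathcal D$, and define

$$
\mathcal R(z)=(z-\mathcal H_c)^{-1},\qquad r(z)=(z-h)^{-1},\qquad w(z)=|r(z)|^{1/2}.
$$

We write $\|\cdot\|_{p\to q}$ for the norm between $l^p$ and $l^q$ in the site basis. For $L^{-1/2}\le y=\operatorname{Im}z\le1$, Appendix A proves

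$$
\|r\|_{1\to\infty}\le C,\qquad \|w\|^2_{2\to\infty}=|r|_{xx}\le C\ell,\qquad \|w\|^2_{2\to4}\le Cy^{-1/4}. \tag{5}
$$

### A. Typical configurations

We use the matrix Hoeffding inequality [9]. For independent centered Hermitian $N\times N$ matrices with $X_x^2\le B_x^2$, where the $B_x$ are non-random,

$$
\mathbb P\Big(\Big\|\sum_xX_x\Big\|\ge s\Big)\le2N\exp\Big(-\frac{s^2}{8\|\sum_xB_x^2\|}\Big).
$$

For $X_x=\lambda\xi_xwP_xw$ we have $\sum_xB_x^2=b^2\gamma\,|r|_{xx}|r|\le Cb^2\gamma\ell/y$. Set $\eta_0=(C_1b\ell^2\lambda)^2$ with $C_1$ large. Then there is an event $\Omega$, of probability at least $1-e^{-\ell^3}$, on which

$$
\|w(z)\mathcal Dw(z)\|\le\tfrac12(\eta_0/y)^{1/2}\qquad\text{for all }z\text{ with }\eta_0\le y\le1 . \tag{6}
$$

A union bound over $L^C$ points $z$ suffices for this. Indeed, $w$ changes by a bounded factor when $z$ moves by $y/2$, and the inequality is trivial for $|\operatorname{Re}z|>10$.

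All quantities that we average are bounded by $L^C$ in every configuration. The complement of $\Omega$ thus contributes at most $L^Ce^{-\ell^2}$ to $[\,\cdot\,]$, which is negligible throughout.

### B. The dark resolvent

Let $u=r/|r|$, a unitary operator. On $\Omega$, and for $\eta_0\le y\le1$,

$$
\mathcal R=w\Theta w,\qquad \Theta=(u^{-1}-w\mathcal Dw)^{-1},\qquad \|\Theta-u\|\le(\eta_0/y)^{1/2}. \tag{7}
$$

To pass from $z_0=E+i\eta_0$ to $z=E+i\eta$, use

$$
\mathcal R(z)=\mathcal R(z_0)+(z_0-z)\mathcal R(z_0)^2+(z_0-z)^2\mathcal R(z_0)\mathcal R(z)\mathcal R(z_0).
$$

This gives $\mathcal R(z)=w(z_0)\Theta'w(z_0)$ with $\|\Theta'\|\le6+4\eta_0/\eta\prec1$. By Eq. (5) and $\|w(z_0)\|\le\lambda^{-1}$, both $\mathcal R(E+i\eta)$ and its adjoint obey, for all $E$,

$$
\begin{gathered}
\|\mathcal R\|_{1\to\infty}\prec1,\qquad \|\mathcal R\|_{1\to4}\prec\lambda^{-1/4},\qquad \|\mathcal R\|_{4/3\to4}\prec\lambda^{-1/2},\\
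\|\mathcal R\|_{1\to2}\prec\lambda^{-1},\qquad\|\mathcal R\|_{2\to4}\prec\lambda^{-5/4}.
\end{gathered} \tag{8}
$$

### C. Time dependence of the dark evolution

First, on $\Omega$ and for all $s$,

$$
\|e^{-i\mathcal H_cs}-e^{-ihs}\|\prec\lambda|s|^{1/2}. \tag{9}
$$

This estimate is known [6]. To derive it here, note that it is trivial unless $1\le|s|\le1/\eta_0$. For positive $s$ in this range, the difference equals $(i/2\pi)\int e^{-izs}(\mathcal R-r)\,dE$ along $y=1/s$. For $|E|\le10$, apply Eq. (7), the Schwarz inequality and $\int_{-10}^{10}\|w\varphi\|^2dE\le C\ell\|\varphi\|^2$. For $|E|>10$, use $\|\mathcal R-r\|\le Cb\lambda/E^2$. Negative $s$ follows by taking adjoints.

Second, consider the amplitude at one site as a function of $t\in\mathbb R$:

$$
(K^d_x\varphi)(t)=e^{-\eta|t|}\langle x|e^{-i\mathcal H_ct}|\varphi\rangle .
$$

Its Fourier transform is $2\langle x|\mathcal A(E)|\varphi\rangle$, where $\mathcal A(E)=-\operatorname{Im}\mathcal R(E+i\eta)\ge0$ and $\int\mathcal A\,dE=\pi$. For conjugate exponents $p,p'$, positivity gives

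$$
\|\mathcal A\varphi\|_p^2\le\|\mathcal A\|_{p'\to p}\langle\varphi|\mathcal A|\varphi\rangle .
$$

We integrate over $E$ with $p=\infty$ and $p=4$. The Plancherel identity, the Minkowski inequality and Eq. (8) yield

$$
\|K^d_x\|\prec1,\qquad \sum_x\|K^d_x\varphi\|^4\prec\lambda^{-1}\|\varphi\|^4 . \tag{10}
$$

## IV. ILLUMINATED ALLOY

### A. Single alloy configuration

In this subsection the configuration belongs to $\Omega$.

#### 1. Separation of the dark propagators

Let $\mathcal S_d$ be the dark evolution. Duhamel's formula, applied from both sides, gives

$$
\begin{aligned}
\mathcal S(t,t')&=\mathcal S_d(t-t')-i\int_{t'}^t\mathcal S_d(t-s)U(s)\mathcal S(s,t')\,ds\\
&=\mathcal S_d(t-t')-i\int_{t'}^t\mathcal S_d(t-s)U(s)\mathcal S_d(s-t')\,ds\\
&\quad-\iint_{t'<s'<s<t}\mathcal S_d(t-s)U(s)\mathcal S(s,s')U(s')\mathcal S_d(s'-t')\,ds\,ds' .
\end{aligned} \tag{11}
$$

By the first line, a driven wave is a superposition of dark waves switched on at different times, with total weight at most $1+A$. Hence Eq. (10) also holds for

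$$
(K_x\varphi)(t)=\langle cx|\mathcal S(t,0)|\varphi\rangle,\qquad 0\le t\le T .
$$

Now $(\mathcal G^RP_xf)(t)=-i\mathcal S(t,0)K_x^\dagger1_{[0,t]}f$, and the other components have analogous forms. Integration over $t$ gives

$$
\|\mathcal GP_x\|\prec T^{1/2}\prec\lambda^{-1}. \tag{12}
$$

For the local function, insert the second form of Eq. (11) into $\mathcal G^R_{xx}$, and the first form twice into $\mathcal G^<_{xx}$. Two kinds of terms result.

◇ The dark part of $\mathcal G^R_{xx}$. After conjugation by $e^{-\eta t}$, it is a restriction of the Fourier multiplier $\mathcal R_{xx}(E+i\eta)$.

◇ A superposition, with non-random weights of total size at most $(1+A)^2$, of the operators

$$
Y=K^d_x\,\mathcal B\,K_x^{d\dagger}. \tag{13}
$$

Each $Y$ is multiplied on both sides by non-random operators of norm at most $e$, which shift the time, restrict it to an interval, and remove the weight $e^{-\eta|t|}$. The operator $\mathcal B$ is the $cc$ block of a product of at most five factors. Each factor is either an evolution operator $\mathcal S(s,s')$ or a non-random $k$-diagonal operator of norm at most one.

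Equations (8) and (10) now give $\|\mathcal G_{xx}\|\prec1$.

#### 2. An approximate conservation law

Light conserves $k$, and scattering nearly conserves $\epsilon_k$. So $\epsilon_k$ is nearly conserved, whichever band the electron occupies.

To make this precise, let $\mathcal N$ act as $\mathcal H_c$ in the conduction band and as $h$ in the valence band. It commutes with the dark Hamiltonian. By Eq. (9), conjugation by $e^{i\mathcal Ns}$ changes a $k$-diagonal operator $X$ by $\prec\lambda|s|^{1/2}\|X\|$. The conjugated $\mathcal S$ is the evolution generated with the conjugated $U$, so it differs from $\mathcal S$ by $\prec A\lambda|s|^{1/2}$. Consequently

$$
\|e^{i\mathcal H_cs}\mathcal Be^{-i\mathcal H_cs}-\mathcal B\|\prec\lambda|s|^{1/2}.
$$

Let $\theta_s$ be the time shift by $s$. Then $\theta_sK^d_x=e^{\eta|t|-\eta|t-s|}K^d_xe^{i\mathcal H_cs}$. For $|s|\le T$, the scalar factor differs from one by at most $C\eta|s|\le C\lambda|s|^{1/2}$. Therefore

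$$
\|\theta_sY\theta_s^{-1}-Y\|\prec\lambda|s|^{1/2}. \tag{14}
$$

For $|s|>T$, the same bound follows from $\|Y\|\prec1$.

### B. Self-averaging of the local Green function

#### 1. Single matrix elements

Call a random operator $X$ *regular* if two conditions hold on $\Omega$. First, $\|X\|\prec1$. Second, replacing any one $\xi_y$ by another admissible value changes $X$ by $\lambda a_y^\dagger\Theta_ya'_y$, where $\|\Theta_y\|\prec1$, the operators $a_y,a'_y$ do not depend on the new value, and

$$
\sum_y\|a_y\varphi\|^4\prec\lambda^{-1}\|\varphi\|^4,\qquad \sum_y\|a'_y\varphi\|^4\prec\lambda^{-1}\|\varphi\|^4 . \tag{15}
$$

Adjoints of regular operators are regular. So is a product $X_1X_2$, with

$$
a=\begin{pmatrix}a_1\\a_2X_1^\dagger\end{pmatrix},\qquad
a'=\begin{pmatrix}a'_1X_2\\a'_2\end{pmatrix},\qquad
\Theta=\begin{pmatrix}\Theta_1&\lambda\Theta_1a'_1a_2^\dagger\Theta_2\\0&\Theta_2\end{pmatrix}.
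$$

The off-diagonal entry is $\prec\lambda^{1/2}$ by Eq. (15).

Non-random contractions are trivially regular. For the other building blocks, let $\xi_y$ change by $d$. The resolvent changes by

$$
\lambda d\,\mathcal R|y\rangle(1-\lambda d\,\mathcal R_{yy})^{-1}\langle y|\mathcal R .
$$

By Eq. (8), the number $\mathcal R_{xx}$ and the vectors $\lambda\mathcal R|x\rangle$ and $\lambda\mathcal R^\dagger|x\rangle$ are regular. Similarly, with $I=[s',s]$, the operator $\mathcal S(s,s')$ changes by

$$
-i\lambda d\,\mathcal S(s,0)K_y^\dagger\,1_I(1-\lambda d\,\mathcal G^R_{yy})^{-1}1_I\,K_y\mathcal S(0,s').
$$

It is regular by Sec. IV A 1. Hence every $\mathcal B$ is regular.

We now use the moment inequality of Ref. [10], Theorem 2. For a function $f$ of independent variables, it implies

$$
[f-\mathbb Ef]\le C\sqrt\ell\,\Big[\Big(\sum_y\sup|f^{(y)}-f|^2\Big)^{1/2}\Big],
$$

where $f^{(y)}$ has $\xi_y$ replaced and the supremum is over the new value. For a regular scalar $f$, the Schwarz inequality and Eq. (15) bound the sum by $\prec\lambda^2\lambda^{-1}$. Thus

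$$
[f-\mathbb Ef]\prec\lambda^{1/2}. \tag{16}
$$

#### 2. The operator norm

In the energy representation, the kernel of $Y$ is

$$
Y(E,E')=\frac2\pi\langle x|\mathcal A(E)\,\mathcal B\,\mathcal A(E')|x\rangle .
$$

This is $\lambda^{-2}$ times a sum of four regular scalars. Therefore

$$
\Big[\sup_{E,E'}|Y(E,E')-\mathbb EY(E,E')|\Big]\prec\lambda^{-3/2}. \tag{17}
$$

The supremum reduces to a maximum over $L^C$ grid points, because the kernel has Lipschitz constant at most $L^C$ and is negligible outside a square of side $L^C$.

Choose a smooth $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. Let $Y_\omega$ have the kernel $\chi((E-E')/\omega)\,Y(E,E')$. It is an average of $\theta_sY\theta_s^{-1}$ with a rapidly decreasing weight of width $1/\omega$. Equation (14) gives $\|Y-Y_\omega\|\prec\lambda\omega^{-1/2}$.

A kernel supported in $|E-E'|\le\omega$ has operator norm at most $2\omega$ times its supremum. With Eq. (17),

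$$
[Y-\mathbb EY]\prec\lambda\omega^{-1/2}+\omega\lambda^{-3/2}.
$$

For $\omega=\lambda^{5/3}$ both terms equal $\lambda^{1/6}$. The dark part of $\mathcal G^R_{xx}$ is controlled by Eq. (16) for $\mathcal R_{xx}$ and the same grid argument. Summing the superposition of Sec. IV A 1, we obtain

$$
[\mathcal G_{xx}-F]\prec\lambda^{1/6},\qquad \|F\|\prec1 . \tag{18}
$$

### C. Configuration average of the Dyson equation

Let $\mathcal G^\circ$ be the NGF with $\xi_x$ set to zero. The Dyson equation gives

$$
P_x\mathcal G=(1+\lambda\xi_x\mathcal G_{xx})P_x\mathcal G^\circ,\qquad
P_x\mathcal G^\circ=(1-\lambda\xi_x\mathcal G^\circ_{xx})P_x\mathcal G .
$$

Multiply the first identity by $\lambda\xi_x$ and take the average $\mathbb E_x$ over $\xi_x$ alone. The linear term vanishes. Then insert the second identity. The result is exact:

$$
\mathbb E(\lambda\xi_xP_x\mathcal G)=\gamma\,\mathbb E(\Xi_xP_x\mathcal G),\qquad
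\Xi_x=\mathbb E_x(\xi_x^2\mathcal G_{xx})\,(1-\lambda\xi_x\mathcal G^\circ_{xx}).
$$

On $\Omega$, the first identity also shows that $\|\mathcal G^\circ_{xx}\|\prec1$. Since $\mathbb E\xi_x^2=1$, Eq. (18) and Jensen's inequality give $[\Xi_x-F]\prec\lambda^{1/6}$. The operator $\mathcal E=\gamma\sum_x(\Xi_x-F)P_x$ is site diagonal, so its norm is a maximum over sites. Hence

$$
\mathbb E(\mathcal D\mathcal G)=\mathbb E\big((\gamma FP_c+\mathcal E)\mathcal G\big),\qquad [\mathcal E]\prec\gamma\lambda^{1/6}. \tag{19}
$$

Let $M[\sigma]$ solve the Dyson equation with a prescribed non-random self-energy $\gamma\sigma P_c$. Averaging $\mathcal G-M[\sigma]=M[\sigma](\mathcal D-\gamma\sigma P_c)\mathcal G$ gives

$$
G-M[\sigma]=M[\sigma]\;\mathbb E\big((\mathcal E+\gamma(F-\sigma)P_c)\,\mathcal G\big). \tag{20}
$$

### D. Comparison with the SCBA

It remains to show that self-consistency amplifies the error by no more than a power of $Z$. We use positivity, as in the theory of the matrix Dyson equation [11].

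#### 1. Ward identities and the SCBA solution

In this subsection $\eta\ge0$ is arbitrary, and retarded kernels carry the weight $e^{-\eta(t-t')}$. For $M=M^R[\sigma]$, the function $\psi=Mf$ solves

$$
(i\partial_t+i\eta-W_c-W_v-U-\gamma\sigma P_c)\psi=f,\qquad\psi(0)=0 .
$$

Take the imaginary part of $\langle\psi|f\rangle$, and do the same for the adjoint equation. This gives

$$
\begin{aligned}
-\operatorname{Im}M&=M^\dagger(\eta-\gamma\operatorname{Im}\sigma\,P_c)M+\tfrac12\Psi_T^\dagger\Psi_T\\
&=M(\eta-\gamma\operatorname{Im}\sigma\,P_c)M^\dagger+\tfrac12\Psi\Psi^\dagger,
\end{aligned} \tag{21}
$$

where $\Psi_Tf=(Mf)(T)$ and $(\Psi\varphi)(t)=iM(t,0)\varphi$.

Call $\sigma$ *dissipative* if $\operatorname{Im}\sigma\le0$ for every $\eta\ge0$. By Eq. (21), $M_{xx}$ is then dissipative too. The same identity for one configuration shows that $F^R$ is dissipative. For dissipative $\sigma$, the norm balance of the homogeneous equation on $[t',t]$ gives $\|M(t,t')\|\le1$.

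Iterate $\sigma\mapsto M^R[\sigma]_{xx}$ from $\sigma=0$. The moduli $d_n$ of successive differences satisfy

$$
d_{n+1}(t,t')\le\gamma\iint_{t'<s'<s<t}d_n(s,s')\,ds\,ds',
$$

so $d_n\le(\gamma T^2)^n/(2n)!$. The iteration converges to a dissipative $m^R$, and the same Volterra estimate gives uniqueness.

The remaining component of Eq. (3) is the linear Volterra equation

$$
M^<=i\Psi\rho_0\Psi^\dagger+\gamma M^Rm^<P_cM^A. \tag{22}
$$

Each term of its series for $-iM^<$ is positive and increases with $\rho_0$. For $\rho_0=1$, Eq. (21) at $\eta=0$ identifies the solution. Thus

$$
0\le-iM^<\le-2\operatorname{Im}M^R. \tag{23}
$$

The kernel on the right is continuous and equals one at equal times. Hence $\|M^<(t,t')\|\le1$.

#### 2. The propagator

We return to $\eta=1/T$. Lesser kernels now carry the weight $e^{-\eta(t+t')}$. The weights preserve all matrix products and change norms only by constant factors.

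Let $M'=M^R[F^R]$ and $\varepsilon=F^R-M'_{xx}$. Equation (21) gives $\|P_xM'\|^2\le T(\|F^R\|+\|\varepsilon\|)$. Equations (12), (19) and (20) then imply $\|\varepsilon\|\prec\lambda^{1/6}(1+\|\varepsilon\|)^{1/2}$. Therefore

$$
\|\varepsilon\|\prec\lambda^{1/6}.
$$

Write $M_k$ and $M'_k$ for the $cc$ elements of $M^R$ and $M'$ at wave vector $k$. They are operators in time. Define

$$
\Phi(X)=\frac\gamma N\sum_kM_kXM_k^\dagger,\qquad
\tilde\Phi(X)=\frac\gamma N\sum_kM_k^\dagger XM_k,\qquad
\Lambda=\frac\eta\gamma-\operatorname{Im}m^R .
$$

Define $\Phi'$ and $\Lambda'$ in the same way from $M'_k$ and $F^R$. The local elements of Eq. (21), together with $\|\varepsilon\|\le\eta/2\gamma$, give

$$
\Phi(\Lambda),\ \tilde\Phi(\Lambda)\le\Lambda-\frac\eta\gamma,\qquad \Phi'(\Lambda')\le\Lambda'-\frac\eta{2\gamma}.
$$

These maps preserve operator order, and $\Lambda\ge\eta/\gamma$. Hence

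$$
\|\Phi^n(1)\|\le\frac\gamma\eta\|\Lambda\|\Big(1-\frac{\eta}{2\gamma\|\Lambda\|}\Big)^n, \tag{24}
$$

and likewise for $\tilde\Phi$ and for the primed quantities.

Let $D=F-m$. Its retarded component obeys

$$
D^R=\varepsilon+\frac\gamma N\sum_kM'_kD^RM_k .
$$

By the operator Schwarz inequality, the $n$th power of the linear map on the right has norm at most $\|\Phi'^n(1)\|^{1/2}\|\tilde\Phi^n(1)\|^{1/2}$. We know that $\|\Lambda'\|\prec1$ and $\|\Lambda\|\prec1+\|D^R\|$. Summing the geometric series from Eq. (24), we find $\|D^R\|\prec\lambda^{1/6}(1+\|D^R\|)^{1/2}$. Thus

$$
\|D^R\|=\|D^A\|\prec\lambda^{1/6},\qquad \|m^R\|\prec1 . \tag{25}
$$

#### 3. The particle function

Equations (21), (23) and (25) give $\|m^<\|\prec1$, and hence $\|D^<\|\prec1$. They also give $\|P_xM^X\|\prec\lambda^{-1}$ for all three components. For the lesser one we use $\|P_xM^<\|^2\le\|M^<\|\,\|m^<\|$.

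Now take $\sigma=m$ in Eq. (20). Its advanced component yields $\|(G^A-M^A)P_x\|\prec\lambda^{-1+1/6}$. Its local lesser component reads

$$
D^<=\big(M\,\mathbb E(\mathcal E\mathcal G)\big)^<_{xx}
+\gamma\big(M^RD^RP_cG^<+M^<D^AP_cG^A+M^RD^<P_cG^A\big)_{xx}.
$$

The first three terms are $\prec\lambda^{-1}\cdot\gamma\lambda^{1/6}\cdot\lambda^{-1}=\lambda^{1/6}$. Replacing $G^A$ by $M^A$ in the last term costs the same amount and turns that term into $\Phi(D^<)$. So

$$
\|D^<-\Phi(D^<)\|\prec\lambda^{1/6}.
$$

Since $\|\Phi^n(X)\|\le\|\Phi^n(1)\|\,\|X\|$ and now $\|\Lambda\|\prec1$, Eq. (24) gives $\|D^<\|\prec\lambda^{1/6}$.

Finally, evaluate Eq. (20) at fixed $t,t'$. The kernels of $M$ and $\mathcal G$ are bounded by constants, so each time integration costs $CT^{1/2}$. Therefore

$$
\|G(t,t')-M(t,t')\|\le CT\big([\mathcal E]+\gamma\|D\|\big)\prec\lambda^{1/6}.
$$

This proves Eq. (4).

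## V. ANALYTICAL EXAMPLE

### A. Pulse parameters

We take proportional bands as in Ref. [1]. Up to an irrelevant constant, $W_v=-\mu h$, with $\mu=m_c/m_v>0$.

We use instantaneous pulses $\exp(-i\phi\,\sigma_x/2)$ acting on the band index, where $\phi$ is the Rabi phase. They are limits of pulses of area $\phi/2$. At fixed $\lambda$ and $L$, and away from the pulse instants, the exact and SCBA series converge in this limit by dominated convergence. Equation (4) therefore applies.

Times are scaled as $t=\tau/\gamma$. We let $\lambda\to0$ with $L=\lceil\lambda^{-n}\rceil$, $n\ge5$, and $\epsilon_k\to E\in(-6,6)$. The local Green function of the infinite clean band is

$$
F_o(E+i0)=\Delta-i\Gamma,\qquad\Gamma=\pi g_o(E),
$$

where $g_o$ is the density of states.

Two averages will be needed. For $\tau,\tau',s\ge0$, define

$$
f_\pm=e^{i\epsilon_k(\tau\pm s\mp\tau')/\gamma}\;
\mathbb E\,\langle k|e^{-i\mathcal H_c\tau/\gamma}\,e^{\mp ihs/\gamma}\,e^{\pm i\mathcal H_c\tau'/\gamma}|k\rangle .
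$$

Using Eq. (4), Appendix B proves

$$
f_+\to e^{-(\Gamma+i\Delta)\tau-(\Gamma-i\Delta)\tau'}\,e^{2\Gamma\nu_+},\qquad \nu_+=\max\{0,\min(\tau,\tau'-s)\}, \tag{26}
$$

$$
f_-\to e^{-(\Gamma+i\Delta)(\tau+\tau')}\,(1-2\Gamma\nu_-). \tag{27}
$$

Here $\nu_-$ is the length of the set of $u\in[0,s]$ with $u\le\tau$ and $s-u\le\tau'$.

### B. Testing the semi-group property

Let an electron start in $|ck\rangle$ and propagate for a scaled time $\tau'$. A $\pi$ pulse transfers it to the valence band. After a time $\tau_v$, a second $\pi$ pulse returns it, and it propagates for a further time $\tau$. Up to a phase, its averaged amplitude is $f_-$ with $s=\mu\tau_v$.

Factorizing the averaged propagator at the two pulses would give only the exponential in Eq. (27). For $\mu\tau_v\le\min(\tau,\tau')$, we therefore find

$$
\frac{\text{exact amplitude}}{\text{factorized amplitude}}\longrightarrow1-2\Gamma\mu\tau_v . \tag{28}
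$$

The limiting amplitude vanishes at $2\Gamma\mu\tau_v=1$ and then changes sign. The breakdown of the semi-group property found numerically in Ref. [1] is thus a property of the alloy itself, and it persists for arbitrarily weak disorder.

The cause is the opposite curvature of the two bands. A wave scattered from a site spreads in the conduction band, and its stay in the valence band reverses this spreading. It returns to the same site and scatters back into the coherent wave. In the SCBA, this process is the induced self-energy connecting times before the first pulse with times after the second.

## VI. PHYSICAL PROPERTIES OF THE SYSTEM

### A. One-electron distribution

At equal times, Eq. (4) bounds the error of every occupation number and every polarization component of $\rho(k,t)=-iG^<(k;t,t)$. Uniformity in $k$ matters here. A pulse lasting one scattering time acts mainly on a thin resonant shell, which a zone averaged estimate would not resolve.

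Thermal initial correlations are also covered. Suppose the initial conduction block is $n(\mathcal H_c)$, where $n(\epsilon)=\int\hat n(s)e^{is\epsilon}ds$ on the spectrum. By Eq. (9), replacing it by $n(h)$ costs $\prec\lambda\int|\hat n(s)|(1+|s|)^{1/2}ds$ in mean norm. Unitary evolution preserves this error. It tends to zero for a Fermi function at fixed positive temperature.

### B. Photon echo

Start from the filled valence band. Apply a $\pi/2$ pulse, wait for $\tau_1$, apply a $\pi$ pulse, and wait for $\tau_2$. After the first pulse, the band diagonal part of the density matrix is $\frac12$ times the identity and remains so. Up to a phase, the final $vc$ block is

$$
\tfrac12\,e^{-iW_vt_2}\,e^{-i\mathcal H_ct_1}\,e^{iW_vt_1}\,e^{i\mathcal H_ct_2}.
$$

Equation (26) with $s=\mu\tau_1$ gives

$$
|\rho_{vc}(k)|\to\tfrac12\exp\Big(-\Gamma(\tau_1+\tau_2)+2\Gamma\max\{0,\min(\tau_1,\tau_2-\mu\tau_1)\}\Big). \tag{29}
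$$

At the echo time $\tau_2=\tau_1=\tau$, all $k$-dependent phases cancel, and

$$
|\rho_{vc}(k)|\to\tfrac12\exp\big(-2\Gamma\tau\min(1,m_c/m_v)\big). \tag{30}
$$

Bloch equations with the golden rule dephasing rate give $\frac12e^{-2\Gamma\tau}$. For the mass ratio of Ref. [1], the true decay rate is two thirds of that value. Echoes in disordered semiconductors have long been known to depart from a single dephasing time [12]. Equation (30) is an exact limit for the three-dimensional alloy.

Now restart the system just after the second pulse from the non-random state equal to the averaged $\rho$. The polarization then tends to $\frac12e^{-\Gamma(\tau_1+\tau_2)}$, which differs from Eq. (29) whenever $\tau_2>\mu\tau_1$. Two preparations thus have the same $\rho$ and the same subsequent Hamiltonian, but their futures differ at leading order. No time local equation for $\rho$ alone can describe both.

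## VII. CONCLUSION

For the three-dimensional two-band alloy, we have shown the following.

◇ The field-dependent SCBA is asymptotically exact at weak scattering. This holds for all components of the NGF, uniformly in the wave vector, both times and the pulse shape.

◇ The error grows at most polynomially with the pulse area and the number of scattering times.

◇ The coherence between light and disorder survives in the limit, where it gives Eqs. (28) and (30).

Three limitations suggest further work.

(i) We have not optimized the exponent $1/6$ or evaluated $C$. The bound is asymptotic and does not certify a computation at a given material's parameters.

(ii) The error is absolute for each Bloch state. A relative bound on the total excited density, when only a small part of the zone is excited, would require estimates of the off-resonant tails.

(iii) Strong scatterers, for which the coherent potential approximation is needed, are not covered.

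## APPENDIX A: ESTIMATES FOR THE CLEAN BAND

On the infinite lattice, $|\langle x|e^{-iht}|0\rangle|=\prod_{j=1}^3|J_{x_j}(2t)|$. For $z>0$ and $n\ge1$, Ref. [13] gives

$$
|J_n(z)|\le|z^2-n^2+\tfrac14|^{-1/4},\qquad |J_0(z)|\le z^{-1/2}.
$$

Hence $\int_s^{2s}|J_n(2t)|^3dt\le Cs^{-1/2}$, uniformly in $n$. By Hölder's inequality,

$$
\sup_x\int_s^{2s}|\langle x|e^{-iht}|0\rangle|\,dt\le Cs^{-1/2}. \tag{A1}
$$

This remains true on the periodic lattice for $1\le s\le L/100$. The additional images have $|n|\ge L/2$ and are exponentially small, because $|J_n(2t)|\le t^{|n|}/|n|!$.

Split $r(z)=-i\int_0^\infty e^{i(z-h)t}dt$ into the interval $[0,1]$ and dyadic pieces $r_s$ over $[s,2s]$. Then

$$
\|r_s\|_{2\to2}\le se^{-ys},\qquad \|r_s\|_{1\to\infty}\le Cs^{-1/2}e^{-ys/2}.
$$

For $s>L/100$ the second bound follows from the first, since $ys\ge\sqrt s/10$. Riesz–Thorin interpolation gives $\|r_s\|_{4/3\to4}\le Cs^{1/4}e^{-ys/2}$. Summing,

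$$
\|r\|_{1\to\infty}\le C,\qquad \|r\|_{4/3\to4}\le Cy^{-1/4}.
$$

Finally, as functions of $h$,

$$
|r(E+iy)|\le1+C\sum_{j\ge0,\ 2^jy\le1}\big(-\operatorname{Im}r(E+i2^jy)\big).
$$

For positive $X$, the norm $\|X\|_{p'\to p}=\|X^{1/2}\|^2_{2\to p}$ increases with $X$. The sum has at most $C\ell$ terms. Equation (5) follows.

## APPENDIX B: THE WEAK SCATTERING LIMIT

By Eq. (4), it suffices to evaluate $f_\pm$ in the SCBA.

The average in $f_+$ is the dark function $-iG^<$ with $\rho_0=e^{-ihs/\gamma}P_c$. This operator is a linear combination of four admissible initial states.

The average in $f_-$ is the propagator of Sec. V B. Number its three periods 1, 2, 3. The $cc$ element of $G_0^R$ does not connect period 2 with the others, so neither does any SCBA iterate. The blocks 11 and 33 are the dark ones. The block 31 obeys an equation of the form (22), with the retarded block 11 in place of $M^A$.

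Let $a_q(t)=iM^R_{cc}(q;t,0)$ be the dark amplitude. Put $a^+_q=a_q^*$ and $a^-_q=a_q$. Before the phase in the definition of $f_\pm$ is attached, both cases read

$$
\begin{aligned}
V_q(t,t')={}&a_q(t)\,e^{\mp i\epsilon_qs/\gamma}\,a^\pm_q(t')\\
&\pm\gamma\int_0^t\!\!\int_0^{t'}a_q(t-u)\,v(u,u')\,a^\pm_q(t'-u')\,du'\,du,
\end{aligned} \tag{B1}
$$

where $v=N^{-1}\sum_qV_q$.

*Compactness.* In the dark, $m(z)=r_{xx}(z-\gamma m(z))$ with $\operatorname{Im}m\le0$. Equation (5) gives $|m(z)|\le C$ for $\operatorname{Im}z\ge L^{-1/2}$. Thus $\|m^R\|\le C$ on time intervals of length $O(1/\gamma)$.

It follows that $\|v\|\le C$. For the upper sign this is Eq. (23). For the lower sign, $v$ is an off-diagonal block of the positive operator $-2\operatorname{Im}m^R$, whose diagonal blocks are dark.

The Dyson equation bounds the $L^2$ norm of $\partial_t(e^{i\epsilon_kt}a_k)$ by $O(\gamma^{1/2})$. With Eq. (B1), this makes $f_\pm$ Hölder continuous of order $\frac12$ in $\tau,\tau'$ on compact sets, uniformly in $\lambda$. These functions are also uniformly bounded. By the Arzelà–Ascoli theorem, it suffices to find the limit of their Laplace transforms.

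*Laplace transforms.* Let $p,p'>0$ be conjugate to $\tau,\tau'$, and set

$$
x=(\epsilon_q-\epsilon_k)/\gamma,\qquad \alpha=p+\Gamma+i\Delta,\qquad \alpha'=p'+\Gamma\mp i\Delta .
$$

The function $F_o$ is bounded and continuous up to the real axis, because $|J_0(2t)|^3$ is integrable. The sums over $q$ below differ from integrals by $O(\lambda^{-4}/L)$, which tends to zero. Hence $m(\epsilon_k+i\gamma p)\to\Delta-i\Gamma$.

With the phases attached, the transforms of $a_q$ and $a^\pm_q$ tend to $(\alpha+ix)^{-1}$ and $(\alpha'\mp ix)^{-1}$. Transform Eq. (B1), sum over $q$ to eliminate $v$, and set $q=k$. This gives

$$
\hat f_\pm\to\frac1{\alpha\alpha'}\Big(1\pm\frac{I_\pm(s)}{1\mp I_\pm(0)}\Big),\qquad
I_\pm(s)=g_o(E)\int\frac{e^{\mp ixs}\,dx}{(\alpha+ix)(\alpha'\mp ix)} .
$$

The limit is justified by dominated convergence, since $g_o$ is bounded and continuous. The integrals are

$$
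I_+(s)=\frac{2\Gamma e^{-\alpha's}}{\alpha+\alpha'},\qquad
I_-(s)=2\Gamma\int_0^se^{-\alpha u-\alpha'(s-u)}du .
$$

Therefore

$$
\hat f_+\to\frac1{\alpha\alpha'}\Big(1+2\Gamma\int_0^\infty e^{2\Gamma u}\,e^{-\alpha u-\alpha'(u+s)}du\Big),\qquad
\hat f_-\to\frac{1-I_-(s)}{\alpha\alpha'} .
$$

The inverse transform of $e^{-\alpha u-\alpha'u'}/\alpha\alpha'$ is

$$
e^{-(\Gamma+i\Delta)\tau-(\Gamma\mp i\Delta)\tau'}\,\vartheta(\tau-u)\,\vartheta(\tau'-u').
$$

Integration over $u$ gives Eqs. (26) and (27).
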